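\documentclass[3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\I}{\text{I}}
\newcommand{\II}{\text{II}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}

\begin{frontmatter}

\title{The complete set of shape invariant potentials\\
with rational dependence on the parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all translationally shape invariant superpotentials which depend
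rationally on the translated parameter. Only analyticity is assumed of their
dependence on the coordinate. Each of them is a finite Darboux transform of an
Infeld-Hull superpotential, and we list the transforms. For the radial
oscillator and the Darboux-P\"oschl-Teller potential they are the
multi-indexed deformations and their confluent forms, which include the
$X_\ell$ Laguerre and Jacobi systems (Odake and Sasaki, Phys. Lett.
{\bf B684} (2010) 173). The harmonic oscillator, Morse and Coulomb potentials
have none, and the free particle gives multi-soliton potentials. There is
exactly one further set, which appears to be new. It consists of infinitely
many deformations of the Eckart potential at quantised values of its coupling.
\end{abstract}

\begin{keyword}
shape invariance \sep exceptional orthogonal polynomials \sep
Darboux transformations
\end{keyword}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
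\section{Introduction}

For more than fifty years the six factorisation types of Infeld and Hull
\cite{infhul} supplied the standard examples of what is now called
translational shape invariance \cite{genden}. The $X_1$ polynomials of
G\'omez-Ullate et al.\ \cite{gomez} and the corresponding potentials of Quesne
\cite{quesne} showed that there are others. Odake and Sasaki found infinitely
many shape invariant deformations of the radial oscillator and of the
Darboux-P\"oschl-Teller (DPT) potential \cite{os16}. In \cite{os19} they
obtained a second set for the radial oscillator, as a limit of the deformed
DPT potentials. These sets were later embedded in the multi-indexed systems
\cite{os25,gomez3}. The rational extensions of the Morse, Rosen-Morse and
Eckart potentials \cite{quesne5,os28} are shape invariant only in an enlarged
sense, because the degree of the deforming polynomial shifts with the
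parameter.

Several completeness results are known. Bougie et al.\ \cite{bougie} showed
that the shape invariant superpotentials with no explicit dependence on
$\hbar$ are the conventional ones, a hypothesis which excludes the
deformations. Garc\'ia-Ferrero et al.\ proved that every exceptional operator
is Darboux connected to a classical one \cite{gfgm}, and they classified the
exceptional Jacobi operators \cite{gfgm2}. Recently Zhou \cite{zhou} proved
that every even rational extension of the radial oscillator with trivial
monodromy away from the origin is given by a Laguerre Wronskian. The last
three results start from a prescribed type of dependence on the coordinate.
They do not say what other solutions the shape invariance condition may have,
a question raised for example in \cite{ramos}.

In this paper we solve the shape invariance condition completely, assuming
that the superpotential is a rational function of the translated parameter.
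The Infeld-Hull, $X_\ell$ and multi-indexed systems all have this property.
No ansatz is made for the dependence on the coordinate or for the spectrum.
For the radial oscillator and the DPT potential the outcome is that nothing
lies beyond the multi-indexed deformations and their confluent forms. The
known list is nevertheless incomplete. The Eckart potential has shape
invariant deformations, in the original sense, when its coupling is a
non-zero multiple of $\frac12$. They are rational in $e^x$ but not in
$\coth x$, and we have not found them in the literature.

The plan is as follows. Section two fixes the notation and recalls the known
systems. Section three presents the new potentials and states the
classification, which is proved in sections four to six. The last section
contains a summary and some comments, including the consequences for the
$X_\ell$ Laguerre polynomials.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
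\section{Shape Invariant Potentials and Darboux Steps}

Let $F$ be the algebraic closure of the field of meromorphic functions on a
domain of the $x$-plane. Finitely many elements of $F$ can always be regarded
as analytic functions on a small disc. A prime denotes $\partial_x$, whose
constants in $F$ are $\C$. For a function of the parameter $a$ we write
$f^+(a)\eqdef f(a+1)$. A superpotential $W(x;a)\in F(a)$ is {\em shape
invariant\/} if
\begin{equation}
  W^2+W'=(W^+)^2-(W^+)'+R(a),\qquad R'=0.
  \label{si}
\end{equation}
In the notation of \cite{os19}, $W=-\partial_xw$ and $R=\mathcal{E}_1$. Several
parameters with a shift $\boldsymbol{\lambda}\to\boldsymbol{\lambda}
+\boldsymbol{\delta}$ are covered by restriction to the line
$\boldsymbol{\lambda}+a\boldsymbol{\delta}$. The condition is preserved by
\begin{equation}
  W(x;a)\to c\,W(cx+x_0;a+a_0),\qquad c,x_0,a_0\in\C,\quad c\neq0.
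  \label{change}
\end{equation}
We shall see in Lemma \ref{poles} that $R=\varepsilon^+-\varepsilon$ for some
$\varepsilon\in\C(a)$. We put
\begin{equation}
  V\eqdef W^2-W'+\varepsilon,\qquad \cH\eqdef-\partial_x^2+V,\qquad
  \cA\eqdef\partial_x+W,
\end{equation}
so that $V^+=V+2W'$ and $\cA\cH=\cH^+\cA$.

Up to \eqref{change}, the {\bf undeformed} systems are the following. Here
$\kappa\in\C(a)$ and $b,q\in\C$, with $q\ne0$ for K.
\begin{equation}
\renewcommand{\arraystretch}{1.35}
\begin{array}{llll}
 &W_0&\varepsilon&V_0\\ \hline
 \text{O (free)}&\kappa(a)&-\kappa^2&0\\
 \text{H (harmonic)}&x&2a&x^2+2a-1\\
 \text{M (Morse)}&e^{-x}-a&-a^2&e^{-2x}-(2a-1)e^{-x}\\
 \text{C (Coulomb)}&q/a-a/x&-q^2/a^2&a(a-1)/x^2-2q/x\\
 \text{L (radial oscillator)}&x-a/x&4a&x^2+a(a-1)/x^2+2a-1\\
 \text{J (DPT)}&-\dfrac{a\cosh x+b}{\sinh x}&-a^2&
   \dfrac{a(a-1)+b^2+b(2a-1)\cosh x}{\sinh^2x}\\
 \text{K (Eckart)}&q/a-a\coth x&-a^2-q^2/a^2&a(a-1)/\sinh^2x-2q\coth x
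\end{array}
\label{table}
\end{equation}
The trigonometric DPT, Scarf and Rosen-Morse potentials are obtained from J
and K with complex $c$, $x_0$.

A {\em seed\/} of $W$ is a function $y\in F(a)$ which satisfies, for some
constant $E_1\in\C$,
\begin{equation}
  y'+y^2=V-E_1,\qquad (y+W)(y^+-W)=\varepsilon-E_1.
  \label{seed}
\end{equation}
For $y=\phi'/\phi$ these equations say that $\cH\phi=E_1\phi$ and that
$\cA\phi$ is a multiple of $\phi^+$. The corresponding {\em Darboux step\/} is
\begin{equation}
  \widetilde W\eqdef W+y-y^+,\qquad \widetilde V\eqdef V-2y'.
\end{equation}
From \eqref{seed} one finds
$\widetilde V=\widetilde W^2-\widetilde W'+\varepsilon$,
$\widetilde V^+=\widetilde V+2\widetilde W'$ and
$(\partial_x+\widetilde W)(\partial_x-y)=(\partial_x-y^+)(\partial_x+W)$.
Thus $\widetilde W$ is shape invariant with the same $\varepsilon$, and its
seed $-y$ undoes the step. We call the result of finitely many steps a
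{\em deformation}. If $\cN$ is the kernel of the product of the operators
$\partial_x-y$ and $\Wr[\cN]$ is the Wronskian of a basis, the deformation of
$W_0$ is given by Crum's formula \cite{crum}:
\begin{equation}
  W=W_0+\partial_x\log\frac{\Wr[\cN]}{\Wr[\cN^+]},\qquad
  V=V_0-2\partial_x^2\log\Wr[\cN].
  \label{crum}
\end{equation}

For generic $a$, the {\bf virtual states} of types I and II \cite{os25} lie in
the $\cH_0$-invariant spaces
\begin{align}
  \text{L}:\quad&\cP_{\I}\eqdef x^ae^{x^2/2}\,\C[x^2],\qquad
  \cP_{\II}\eqdef x^{1-a}e^{-x^2/2}\,\C[x^2],
  \label{PL}\\
  \text{J}:\quad&\cP_{\I}\eqdef(\sinh\tfrac x2)^{a+b}(\cosh\tfrac x2)^{1-a+b}
  \,\C[\cosh x],\n
  &\cP_{\II}\eqdef(\sinh\tfrac x2)^{1-a-b}(\cosh\tfrac x2)^{a-b}\,\C[\cosh x].
  \label{PJ}
\end{align}
On these spaces $\cH_0$ is triangular with respect to the degree $v$. Its
eigenvalues are $\mp(4v+2)$ for L and $-(v\pm b+\frac12)^2$ for J, with the
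upper sign for type I. Each eigenspace in $\cP_{\I}$ or $\cP_{\II}$ is one
dimensional, since the exponent at $x=0$ fixes the solution. If $\cN$ is
spanned by eigenfunctions, \eqref{crum} is a multi-indexed system. For J with
$2b\in\Z$ an eigenvalue may occur twice. The resulting Jordan chains of length
two give the confluent forms.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A New Set of Deformed Eckart Potentials \& the Complete List}

Let $0<m<n$ be integers with $n-m$ odd. We define Laurent polynomials
$\xi_{m,n}(x;a)$ in $e^x$, with coefficients polynomial in $a$, starting from
a Jacobi polynomial:
\begin{align}
  \xi_{m,m+1}&\eqdef P_m^{(2a-1,\,1-2a)}(e^{-x}),\\
  \xi_{m,n+2}&\eqdef\Bigl(\sinh x\,\partial_x+a-\tfrac12
  +\tfrac{n+1}2\cosh x-\tfrac m2\sinh x\Bigr)\xi_{m,n},
  \label{xirec}\\
  \chi_{m,n}&\eqdef(\sinh\tfrac x2)^a(\cosh\tfrac x2)^{1-a}\,\xi_{m,n}.
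\end{align}
For example, $\xi_{1,2}=2a-1+e^{-x}$ and
$2\xi_{1,4}=(2a-1)(e^x+2a-1+3e^{-x})+3e^{-2x}$.

\begin{theorem}[deformed Eckart potentials]\label{new}
Let $q=mn/4$. Then $\chi_{m,n}'/\chi_{m,n}$ is a seed of {\rm K} with energy
$E_{m,n}\eqdef-(m^2+n^2)/4$. Consequently
\begin{align}
  W_{m,n}&\eqdef\frac qa-\frac{a\cosh x+1}{\sinh x}
  +\partial_x\log\frac{\xi_{m,n}(x;a)}{\xi_{m,n}(x;a+1)},
  \label{Wmn}\\
  V_{m,n}&=\frac{a^2-a+1+(2a-1)\cosh x}{\sinh^2x}-2q\coth x
  -2\partial_x^2\log\xi_{m,n}(x;a)
\end{align}
is shape invariant with $\varepsilon=-a^2-q^2/a^2$. For real $a>m/2$ the
potential is non-singular on $0<x<\infty$, and its bound state energies are
exactly $\varepsilon(a+N)$, with $N\in\Z$, $0\le N<\sqrt q-a$.
\end{theorem}

\begin{proof}
For $n=m+1$, the substitution $\phi=(\sinh x)^{1/2}g(e^{-x})$ turns
$\cH_0\phi=E_{m,n}\phi$ into the associated Legendre equation of degree $m$
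and order $2a-1$. Its solution
$g(z)=\bigl(\frac{1-z}{1+z}\bigr)^{a-1/2}P_m^{(2a-1,1-2a)}(z)$ gives
$\chi_{m,m+1}$. For any $n$, the substitution
$\phi=e^{mx/2}(\sinh x)^{-n/2}g(\eta)$, $\eta=\coth x$, gives
\begin{equation}
  (1-\eta^2)g_{\eta\eta}+\bigl(m-(n+2)\eta\bigr)g_\eta
  +\bigl(a(a-1)-\tfrac14n(n+2)\bigr)g=0 .
\end{equation}
Differentiation in $\eta$ replaces $n$ by $n+2$, and $g\to-g_\eta$ is
\eqref{xirec}. Hence $\cH_0\chi_{m,n}=E_{m,n}\chi_{m,n}$ for all $n$. For
generic $a$, both $\cA_0\chi_{m,n}$ and $\chi_{m,n}^+$ solve the shifted
equation and have exponent in $a+\Z$ at $x=0$. They are therefore
proportional, which proves \eqref{seed}.

Now let $a>m/2$. We have $\xi_{m,m+1}(0)=(2a)_m/m!$ and
$\xi_{m,n+2}(0)=(a+\frac n2)\xi_{m,n}(0)$. So $\chi_{m,n}$ is a positive
multiple of the solution with exponent $a$ at the origin,
\begin{equation}
  (1-w)^aw^{(n-m)/4}\,{}_2F_1\bigl(a-\tfrac m2,a+\tfrac n2;2a;1-w\bigr),
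  \qquad w=e^{-2x}.
\end{equation}
All terms of this series are positive. Thus $\chi_{m,n}>0$ for $x>0$, and it
grows like $e^{(n-m)x/2}$. For $E\neq E_{m,n}$, the operator
$\partial_x-\chi_{m,n}'/\chi_{m,n}$ is a bijection between the solutions of
the two Schr\"odinger equations. It sends the behaviour $x^a$ at the origin to
$x^{a+1}$, and both it and its inverse preserve exponential decay. So it
matches the bound states of $V_{m,n}$ with those of the Eckart potential, whose
energies are the stated ones \cite{infhul,os28} and lie above
$\varepsilon(m/2)=E_{m,n}$. At $E=E_{m,n}$ the decaying solution is
$1/\chi_{m,n}$, which is not square integrable at the origin.
\end{proof}

For $(m,n)=(1,2\ell)$ the condition is just $a>\frac12$, and the number of
bound states grows without bound with $\ell$. The potentials $V_{m,n}$ are not
of type L or J, because $\varepsilon$ has a pole. They are not periodic under
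$x\to x+i\pi$, so they differ from the extensions in \cite{quesne5,os28}. The
$\chi_{m,n}$ themselves are hypergeometric functions with dihedral monodromy,
a classical case of elementary solutions \cite{kimura}.

For K with $2q\in\Z_{>0}$ we define
\begin{equation}
  \cP_{\I}\eqdef\text{span}\{\chi_{m,n}(x;a)\mid mn=4q\},\qquad
  \cP_{\II}\eqdef\text{span}\{\chi_{m,n}(x+i\pi;a)\mid mn=4q\}.
  \label{PK}
\end{equation}
Negative $q$ is reduced to positive $q$ by $x\to-x$. We can now state the main
result.

\begin{theorem}[completeness]\label{main}
A superpotential $W\in F(a)$ is shape invariant if and only if, after a change
\eqref{change}, it is a deformation of one of the superpotentials
\eqref{table}.
\end{theorem}

\begin{theorem}[the deformations]\label{list}
\mbox{}
\begin{enumerate}
\item[{\rm(i)}] {\rm H}, {\rm M}, {\rm C} with $q\ne0$, and {\rm K} with
$2q\notin\Z$ have no seeds. For {\rm C} with $q=0$ a Darboux step only
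translates $a$.
\item[{\rm(ii)}] The deformations of {\rm L}, of {\rm J}, and of {\rm K} with
$2q\in\Z_{>0}$ are exactly \eqref{crum} with
\begin{equation}
  \cN=\bigl(\cP_{\I}\cap\ker\Delta_{\I}(\cH_0)\bigr)\oplus
  \bigl(\cP_{\II}\cap\ker\Delta_{\II}(\cH_0)\bigr),\qquad
  \Delta_{\I},\Delta_{\II}\in\C[E]\setminus\{0\}.
\end{equation}
For {\rm K} there are exactly $3^d$ of them, $W_0$ included, where $d$ is the
number of odd divisors of $2q$.
\item[{\rm(iii)}] The deformations of {\rm O} are exactly the (possibly
degenerate) multi-soliton systems \eqref{crum} in which $\cN$ is spanned by
the Taylor coefficients of order less than $e_i$, at finitely many distinct
points $E_i\in\C$, of
\begin{equation}
  c_i\cosh kx+d_i\,k^{-1}\sinh kx,\qquad E=-k^2 .
\end{equation}
Here $c_i,d_i\in\C(a)[E]$ do not both vanish at $E_i$, and
$(\kappa c_i+d_i)d_i^+\equiv(k^2c_i+\kappa d_i)c_i^+$ modulo $(E-E_i)^{e_i}$.
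\end{enumerate}
\end{theorem}

The `if' part of Theorem \ref{main} was shown in section two. For the converse
we first read off an undeformed system $W_0$ from the poles of $W$ in $a$. We
then construct an operator which intertwines the two systems, at first as a
formal series in the inverse energy.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poles in the Parameter}

In sections four and five $W\in F(a)$ is shape invariant. Poles and degrees
refer to $a$ unless another variable is named. A point $\theta\in F$ is
{\em fixed\/} if $\theta\in\C$, and {\em moving\/} otherwise. We use the local
parameter $t=a-\theta$, for which $t'=-\theta'$. Thus $\partial_x$ does not
raise the order of a fixed pole, and it raises that of a moving pole by exactly
one. We also need the formal solution of the Riccati equation,
\begin{equation}
  \omega(k)=k+\sum_{j\ge1}v_jk^{-j},\qquad \omega'+\omega^2=V+k^2,\qquad
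  \lambda(k)\eqdef\omega(k)+W .
\end{equation}
It is unique, and the $v_j$ are differential polynomials in $V$. Part (c) of
the next lemma is a version of the familiar analysis of poles under Darboux
transformations \cite{dg}.

\begin{lemma}\label{poles}
{\rm(a)} $R=\varepsilon^+-\varepsilon$ for some $\varepsilon\in\C(a)$, and $V$
has no fixed poles.

{\rm(b)} At a fixed pole of $W$, let $\kappa\in\C((t))$ be the square root of
$-\varepsilon$ which has the same leading term as $W$. Then $W-\kappa=O(t)$
and $\lambda(k)/(k+\kappa)\in1+k^{-1}F[[t]][[k^{-1}]]$.

{\rm(c)} There is a monic $\tau\in F[a]$, all of whose roots are moving, such
that with $u\eqdef\tau'/\tau$
\begin{equation}
  W=P+r+u-u^+,\qquad V=Q-2u',\qquad P,Q\in F[a],\quad r\in\C(a),\quad
  r=O(a^{-1}).
  \label{decomp}
\end{equation}
\end{lemma}

\begin{proof}
(a) Put $U=W^2-W'$, so that $U^+=U+2W'-R$. We claim that at every fixed point
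the principal part of $U$ is independent of $x$ and $W'$ is regular. On each
orbit $\theta+\Z$ this holds far to the left. Suppose that the first assertion
holds at $\theta$ and that $W$ has a pole there. Then $U=\kappa_1^2+U_1$, where
$U_1$ is regular and $\kappa_1\in\C((t))$ has the same leading term as $W$.
In the identity
\[
  (W-\kappa_1)(W+\kappa_1)=(W-\kappa_1)'+U_1
\]
a pole of $W-\kappa_1$ would give the left side a higher order than the right
side. So $W'$ is regular at $\theta$, and the first assertion follows at
$\theta+1$. This proves the claim. Let $U_2\in\C(a)$ be the sum of the
principal parts of $U$ at the fixed points. Then $U_2^+-U_2+R\in\C(a)$ has no
poles. It is a polynomial, hence the difference of a polynomial, and we can
take $\varepsilon=-U_2+\text{polynomial}$.

(b) By (a), $\varepsilon$ has a pole and the $v_j$ are regular, so
$\omega(-\kappa)$ converges in $F((t))$. Both $\omega(-\kappa)$ and $-W$ solve
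$y'+y^2=V-\varepsilon$. Their difference $\delta$ satisfies
$\delta'=(W-\omega(-\kappa))\delta$, and the coefficient has a pole, so
$\delta=0$. Hence $W-\kappa=O(t)$ and
\[
  \frac{\lambda(k)}{k+\kappa}=\frac{\omega(k)-\omega(-\kappa)}{k+\kappa}
  =1-\sum_{i\ge1}k^{-i}\sum_{j\ge i}v_j(-\kappa)^{i-j-1}.
\]

(c) We claim that at each moving point $V+l(l+1)(\log t)''$ is regular for some
integer $l=l_\theta\ge0$. Far to the left on each orbit this holds with $l=0$.
If it holds at $\theta$, then $V=W^2-W'+\varepsilon$ forces
$W=c\,(\log t)'+\text{regular}$, with $c(c+1)=l(l+1)$. So $c$ is an integer,
and $V^+=V+2W'$ gives the claim at $\theta+1$, with
$l_{\theta+1}(l_{\theta+1}+1)=c(c-1)$. Put
$\tau=\prod_\theta(a-\theta)^{l_\theta(l_\theta+1)/2}$. Then $V+2u'$ has no
poles, and $W-u+u^+$ has no moving poles. Its principal parts at the fixed
poles are independent of $x$ by (b).
\end{proof}

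Note that $u=O(a^{-1})$, $u-u^+=O(a^{-2})$ and $Q^+-Q=2P'$.

\begin{lemma}\label{back}
If $P'=0$, then $V$ is bounded at $a=\infty$. If $P'\ne0$, then after a change
\eqref{change} there is a $W_0$ of type {\rm H}, {\rm M}, {\rm C}, {\rm L},
{\rm J} or {\rm K} which has the same $\varepsilon$ as $W$ and the same
principal parts at the fixed poles. Moreover $W-W_0=O(a^{-2})$, except that for
{\rm K} we have $W-W_0=-b/\sinh x+O(a^{-2})$ with $b\in\Z$.
\end{lemma}

\begin{proof}
If $P'=0$, then $Q$ is independent of $a$. Let $P'\neq0$ have degree $j$. The
$x$-derivative of \eqref{si} is $(W+W^+)''=2(WW')^+-2WW'$. The left side has
degree at most $j$. If $\deg P\ge2$, the right side has degree
$\deg P+j-1>j$. Hence $P=ap_1+p_0$ with $p_0,p_1\in F$.

Write $r=q/a+O(a^{-2})$ and let $\varepsilon_0$ be the polynomial part of
$\varepsilon$. The polynomial part of $V$ is
$Q=P^2-P'+2qp_1+\varepsilon_0$. So $Q^+-Q=2P'$ says that $P$ itself is shape
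invariant, with $\varepsilon_0$ in place of $\varepsilon$. This means that
$p_1'-p_1^2$ and $p_0'-p_1p_0$ are constant. With $p_1=-s'/s$, the ratios
$s''/s$ and $(sp_0)'/s$ are constant. After a change \eqref{change} we
therefore have
\begin{equation}
  (s,P)=(1,\,x),\quad(e^x,\,e^{-x}-a),\quad(x,\,x-a/x),\quad(x,\,-a/x)
  \quad\text{or}\quad\Bigl(\sinh x,\,-\frac{a\cosh x+b}{\sinh x}\Bigr).
  \label{five}
\end{equation}
Substituting \eqref{decomp} in $V=W^2-W'+\varepsilon$ gives
\begin{equation}
  u'+(u^+)'+(u-u^+)^2+2(P+r)(u-u^+)=2qp_1-2rP+c,\qquad
  c\eqdef\varepsilon_0-\varepsilon-r^2\in\C(a).
  \label{bil}
\end{equation}
We determine $r$ and $c$ from the behaviour of this identity at infinity in
$x$.

Expand $\log\tau=(\deg\tau)\log a+\sum_{j\ge1}t_j(x)a^{-j}$. The coefficient
of $a^{-j}$ in \eqref{bil} expresses
$t_j''+jp_1t_j'=s^j(s^{-j}t_j')'$ as a polynomial in $p_0$, $p_1$ and the
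$t_i'$, $t_i''$ with $i<j$. By induction, all $t_j$ continue analytically along
any path avoiding the zeros of $s$. Consider the local parameters
\begin{itemize}
\item $z=1/x$ at $x=\infty$, when $s=1$ or $s=x$;
\item $z=e^{\mp x}$ at $x=\pm\infty$, when $s=e^x$ or $s=\sinh x$;
\item $z=x$ at $x=0$, when $s=\sinh x$.
\end{itemize}
In each case the polynomials in $\log z$ with coefficients meromorphic at $z=0$
form a ring. It contains $s^{\pm1}$, $p_0$, $p_1$ and is closed under
differentiation and integration in $x$. So it contains every $t_j$, and hence
the coefficients of $\tau$, which are polynomials in the $t_j$. For a non-zero
element $f$ of this ring, as $z\to0$ along a ray, $z\partial_z\log f$ tends to
an integer and $(z\partial_z)^2\log f$ tends to zero. For $f=\tau$ and generic
$a\in\C$, the integer is the same at $a$ and at $a+1$. Therefore
\[
  u-u^+=o(x^{-1}),\quad u'=O(x^{-2})\quad(z=1/x);\qquad\quad
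  u-u^+\to0,\quad u'\to0\quad(z=e^{\mp x}).
\]

We apply this to \eqref{bil}. For $P=x$ and $P=x-a/x$ the left side tends to
zero, and the right side is $-2rx+c+O(x^{-1})$, so $r=c=0$. For $P=e^{-x}-a$
the limit $x\to-\infty$ gives $r=0$, and then $x\to+\infty$ gives $c=0$. For
$P=-a/x$ the left side is $o(x^{-1})$ and the right side is $2(ar-q)/x+c$. For
$s=\sinh x$ the left side tends to $0$ and the right side to $\pm2(ar-q)+c$ as
$x\to\pm\infty$. In the last two cases we get $r=q/a$ and $c=0$.

Thus $\varepsilon=\varepsilon_0-r^2$, and we can take $W_0=P+r$ unless
$s=\sinh x$ and $q\ne0$. In that case we take $W_0$ of type K, and it remains
to show that $b\in\Z$. By Lemma \ref{poles}(b), the value of $W-q/a$ at $a=0$
is independent of $x$. This means $u(x;0)-u(x;1)=b/\sinh x+\text{const}$.
Multiply by $x$ and let $x\to0$. The left side tends to an integer.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
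\section{Construction of the Darboux Chain}

\subsection{Intertwiners}

We use the matrix form of the dressing chain \cite{vs}. On the vectors
$(\psi,\psi')^T$ with $\cH\psi=E\psi$, the operators $\partial_x$ and $\cA$ act
by
\begin{equation}
  \sH\eqdef\begin{pmatrix}0&1\\V-E&0\end{pmatrix},\qquad
  \sB\eqdef\begin{pmatrix}W&1\\W^2+\varepsilon-E&W\end{pmatrix};\qquad
  \sB'=\sH^+\sB-\sB\sH,\quad\det\sB=E-\varepsilon .
\end{equation}
In this subsection $W_0$ is any shape invariant superpotential with the same
$\varepsilon$ as $W$. An {\em intertwiner\/} from $W_0$ to $W$ is a non-zero
$2\times2$ matrix $G$ over $F(a)[E]$ such that
\begin{align}
  &G^+\sB_0=\sB G,
  \label{Ga}\\
  &\nabla G\eqdef G'-\sH G+G\sH_0=0.
  \label{Gx}
\end{align}
By \eqref{Gx} its second row is $(G_{11}'+(V_0-E)G_{12},\,G_{11}+G_{12}')$.
Hence $\Delta\eqdef\det G$ is non-zero, and
\begin{equation}
  \deg_E\Delta=\max(2\deg_EG_{11},\,2\deg_EG_{12}+1).
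  \label{deg}
\end{equation}
By \eqref{Ga} and \eqref{Gx}, $\Delta\in\C[E]$. The square of a common factor
of the entries divides $\Delta$. Such a factor can therefore be taken in
$\C[E]$ and removed. We call $G$ {\em primitive\/} if it has none.

\begin{lemma}\label{chain}
$W$ is a deformation of $W_0$ if and only if there is an intertwiner from $W_0$
to $W$.
\end{lemma}

\begin{proof}
A Darboux step has the intertwiner
\begin{equation}
  \sD=\begin{pmatrix}-y&1\\y^2+E_1-E&-y\end{pmatrix}
  =\begin{pmatrix}1&0\\-y&1\end{pmatrix}
  \begin{pmatrix}0&1\\E_1-E&0\end{pmatrix}
  \begin{pmatrix}1&0\\-y&1\end{pmatrix},\qquad\det\sD=E-E_1 .
  \label{D}
\end{equation}
Conversely, let $G$ be primitive and $\Delta(E_1)=0$. The kernel of $G(E_1)$ is
a line. It is stable under $\partial_x-\sH_0$, so it is not spanned by
$(0,1)^T$, and $\sB_0$ maps it into its shift. For its generator $(1,y)^T$
these two properties are exactly \eqref{seed}. Then $G\sD^{-1}$ is polynomial
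in $E$ and is a primitive intertwiner from $\widetilde W_0$ to $W$. Repeating
this, we reach a constant $\Delta$. By \eqref{deg}, $G$ is then a scalar, and
the two superpotentials coincide.
\end{proof}

The formal solutions of \eqref{Ga} are easy to describe. Put $E=-k^2$. The
uniqueness of $\omega$ gives
\begin{equation}
  \omega^+=\omega+\lambda'/\lambda,\qquad
  \sB M=M^+\diag\bigl(\lambda(k),\lambda(-k)\bigr),\qquad
  M\eqdef\begin{pmatrix}1&1\\\omega(k)&\omega(-k)\end{pmatrix}.
  \label{diag}
\end{equation}
Let $G$ solve \eqref{Ga} over $F(a)((E^{-1}))$. The leading coefficient in $k$
of a non-zero off-diagonal entry of $M^{-1}GM_0$ would change sign under
$a\to a+1$, which no rational function does. So the solutions are
\begin{equation}
  G=M\diag\bigl(f(k),f(-k)\bigr)M_0^{-1},\qquad f\in F(a)((k^{-1})),\qquad
  f^+\lambda_0=\lambda f .
  \label{formal}
\end{equation}
A non-zero $f$ is unique up to a factor in $F((k^{-1}))$, and every non-zero
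solution $G$ is invertible.

\begin{lemma}\label{descent}
Suppose that \eqref{Ga} has a non-zero solution $\sum_jG_jE^{-j}$ whose
coefficients have bounded degree and have all their poles in one finite set of
moving points. Then \eqref{Ga} has a non-zero solution over $F(a)[E]$. If any
two solutions over $F(a)[E]$ are proportional over $F(E)$, one of them is an
intertwiner. When $W_0=W$, the same holds with `traceless' added throughout.
\end{lemma}

\begin{proof}
Let $G$ be the given series and $\theta$ a point of the finite set. For large
$N$, $G(a+N)$ is regular at $\theta$, and $G=Y^{-1}G(a+N)Y_0$ with
$Y=\sB(a+N-1)\cdots\sB(a)$ and $Y_0$ defined similarly. The coefficients of
$1/\det Y=\prod_i(E-\varepsilon(a+i))^{-1}$ are regular at $\theta$. So the
$G_j$ have poles of bounded order. They thus have a common denominator, and
numerators of bounded degree. For such a numerator, \eqref{Ga} is a finite
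system of linear equations over $F(E)$. It has a non-zero solution over
$F((E^{-1}))$, hence also over $F[E]$.

Now let $G$ be a non-zero solution over $F(a)[E]$. Then
$\det G\in F[E]\setminus\{0\}$, so a common factor of the entries can be taken
in $F[E]$, and we remove it. The matrix $\nabla G$ also solves \eqref{Ga}, so
$\nabla G=hG$ with $h\in F[E]$. From $(\det G)'=2h\det G$ we get $h\in F$, and
the leading coefficient $\delta$ of $\det G$ satisfies $\delta'=2h\delta$. Thus
$G/\sqrt\delta$ is an intertwiner. Tracelessness is a linear condition, and it
is preserved by $\nabla$ when $W_0=W$.
\end{proof}

\subsection{Proof of Theorem \ref{main} when $P'=0$}

Put $Z\eqdef M\diag(k,-k)M^{-1}$. By \eqref{formal}, the traceless solutions of
\eqref{Ga} with $W_0=W$ are the multiples of $Z$ by $F((E^{-1}))$. The
coefficients of $Z$ are differential polynomials in $V$, and $V$ is bounded at
$a=\infty$. Lemma \ref{descent} therefore gives a primitive traceless
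intertwiner $X$ from $W$ to itself. Since $\det Z=E$, the polynomial
$\Delta=\det X$ has odd degree.

We claim that the square-free part of $\Delta$ is linear. Suppose first that
$\varepsilon$ is not constant. At $E=\varepsilon(a)$, the relation
$X^+\sB=\sB X$ shows that $X$ preserves the line $\ker\sB$. Its eigenvalue
$\eta$ satisfies $\eta^2=-\Delta(\varepsilon(a))$, so $\eta\in\C(a)$. By
L\"uroth's theorem the curve $\eta^2=-\Delta(E)$ has genus zero, and the claim
follows. Suppose next that $\varepsilon$ is constant. Then $W^2-W'$ is bounded,
so $P$ and $Q$ are constants. The limit of $X$ at $a=\infty$ exists, is
polynomial in $E$, and is proportional to
$\left(\begin{smallmatrix}0&1\\Q-E&0\end{smallmatrix}\right)$. So $\Delta$ is
$E-Q$ times a square.

We now remove the multiple roots of $\Delta$ by Darboux steps, a classical
device for commuting operators \cite{ek}. At a multiple root $E_1$, the matrix
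$X(E_1)$ is non-zero and nilpotent. Its kernel gives a seed $y$, as in Lemma
\ref{chain}. Conjugate $X$ by the last factor in \eqref{D} and call the result
$\left(\begin{smallmatrix}x_1&x_2\\x_3&-x_1\end{smallmatrix}\right)$. At $E_1$
we have $x_1=x_3=0$ and $x_2\neq0$. Since $x_1^2+x_2x_3=-\Delta$, the entry
$x_3$ is divisible by $(E-E_1)^2$. It follows from \eqref{D} that
$\sD X\sD^{-1}/(E-E_1)$ is polynomial. It is a primitive traceless intertwiner
of $\widetilde W$, with determinant $\Delta/(E-E_1)^2$.

After finitely many steps $\Delta$ is linear. Then \eqref{deg} and the
vanishing of the trace show that $X$ is a constant multiple of $\sH$. Now
\eqref{Gx} gives $V'=0$, whence $V^+=V$ by $(V^+-V)'=2W''$ and the following
observation. If $V'=0$, then $W''=0$, and $W^2=V+W'-\varepsilon$ is independent
of $x$, so $W'=0$. We have reached type O. The steps can be reversed, so $W$ is
a deformation of O.

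\subsection{Proof of Theorem \ref{main} when $P'\neq0$}

Let $W_0$ be as in Lemma \ref{back}. By Lemma \ref{chain} it is enough to
verify the hypotheses of Lemma \ref{descent}.

\medskip\noindent{\bf Step 1: a formal solution.}
Write $\log(\lambda/\lambda_0)=\sum_{j\ge1}\Lambda_jk^{-j}$. By Lemma
\ref{poles}(b), the $\Lambda_j$ have no fixed poles. Their moving poles lie
among those of $W$ and $V$. For a moving point $\theta$, consider the map which
sends $g\in F(a)$ to the sum over $i\in\Z$ of the classes of $g(a+i)$ in
$F((t))/F[[t]]$. It commutes with $\partial_x$ and annihilates all differences
$g^+-g$. By \eqref{diag}, each $\Lambda_j'$ is a difference. Since
$\partial_x$ is injective on $F((t))/F[[t]]$, the map annihilates $\Lambda_j$.

So on each orbit the translated principal parts of $\Lambda_j$ add up to zero,
and they telescope (cf.\ the discrete residues of \cite{cs}). Hence
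$\Lambda_j=h_j^+-h_j$, where the $h_j\in F(a)$ have their poles in one finite
set of moving points. Then $f=\exp\sum_jh_jk^{-j}$ gives a solution
\eqref{formal} whose poles are as required.

\medskip\noindent{\bf Step 2: bounding the degree.}
We are free to multiply $f$ by a non-zero element of $F((k^{-1}))$. Since
$\lambda_0(k)-\lambda_0(-k)=2k+\cdots$, there is a unique decomposition
\begin{equation}
  f=\alpha+\beta\lambda_0,\qquad
  \alpha=\sum_{j\ge0}\alpha_jE^{-j},\quad\beta=\sum_{j\ge0}\beta_jE^{-j},\qquad
  \alpha_0=1,\quad\beta_0=0.
\end{equation}
The first row of $G$ is $(\alpha+\beta W_0,\,\beta)$, and \eqref{Ga} expresses
the second row through the first. So it suffices to bound the degrees of
$\alpha_j$ and $\beta_j$.

Put $S\eqdef W+W^+$. By \eqref{diag},
$\lambda\lambda^+=S\lambda+\varepsilon-E$, and likewise for $\lambda_0$. Hence
\[
  f^{++}\lambda_0^+\lambda_0=Sf^+\lambda_0+(\varepsilon-E)f .
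\]
Inserting $f=\alpha+\beta\lambda_0$ and comparing the coefficients of $1$ and
$\lambda_0$, we obtain
\begin{align}
  \alpha_j^{++}-\alpha_j&=S\beta_j^+-S_0^+\beta_j^{++},
  \label{reca}\\
  \beta_{j+1}^{++}-\beta_{j+1}&=\varepsilon^+\beta_j^{++}-\varepsilon\beta_j
  -S\alpha_j^++S_0\alpha_j .
  \label{recb}
\end{align}
Here $S_0=O(a)$ and $\varepsilon=\varepsilon_2a^2+O(a)$, where $\varepsilon_2$
may vanish.

Assume first that $S-S_0=O(a^{-1})$. We arrange by induction that
$\alpha_j=O(1)$ and $\beta_j=O(a^{-1})$. Let this hold for $j$, with
$\beta_j=B/a+O(a^{-2})$. Then
\begin{align*}
  &(\varepsilon^+-\varepsilon)\beta_j^{++}+\varepsilon(\beta_j^{++}-\beta_j)
  =2\varepsilon_2B-2\varepsilon_2B+O(a^{-1})=O(a^{-1}),\\
  &(S-S_0)\alpha_j^++S_0(\alpha_j^+-\alpha_j)=O(a^{-1}).
\end{align*}
So the right side of \eqref{recb} is $O(a^{-1})$, which forces
$\beta_{j+1}=O(1)$. Multiplying $f$ by $1+ck^{-2j-1}$, $c\in F$, adds $\pm c$
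to $\beta_{j+1}$ and leaves $\alpha_i,\beta_i$ unchanged for $i\le j$. We can
therefore make $\beta_{j+1}=O(a^{-1})$. Then the right side of \eqref{reca} for
$j+1$ is $O(a^{-1})$, so $\alpha_{j+1}=O(1)$. The product of all the
multipliers converges in $F[[k^{-1}]]$. Note that this induction remains valid
for coefficients in $F((a^{-1}))$.

There remains type K with $b\ne0$, where $S-S_0=-2b/\sinh x+O(a^{-2})$. Let $T$
be the shift operator in $a$, and let $\psi_0$ be a symbol with
$T\psi_0=\lambda_0\psi_0$. Then $L_0\psi_0=E\psi_0$ for
$L_0\eqdef-T^2+S_0T+\varepsilon$. For either sign, the equation
$\rho\rho^+=S_0\rho+\varepsilon$ can be solved term by term in $F((a^{-1}))$
with
\[
  \rho=\Bigl(-\coth x\pm\frac1{\sinh x}\Bigr)a+O(1).
\]
Then $L_0=-(T-S_0+\rho^+)(T-\rho)$. Exchanging the two factors gives an
operator of the same form with the same $\varepsilon$, in which $S_0$ is
replaced by
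\[
  S_0^++\rho-\rho^{++}=S_0\mp\frac2{\sinh x}+O(a^{-2}).
\]
Since $b\in\Z$, after $|b|$ exchanges we reach
$L_*=-T^2+S_*T+\varepsilon$ with $S-S_*=O(a^{-2})$. Its eigenfunction is
$\psi_*=D_*\psi_0=(k^{|b|}+\cdots)\psi_0$, where $D_*$ is a polynomial in $T$
over $F((a^{-1}))$. We have $T\psi_*=\lambda_*\psi_*$ with $\lambda_*=k+O(1)$.
The induction above applies to $f_*=k^{|b|}f\psi_0/\psi_*$, with $S_*$,
$\lambda_*$ in place of $S_0$, $\lambda_0$. It gives a non-zero
$c\in F((k^{-1}))$ such that
\[
  cf\psi_0=(\alpha_*+\beta_*T)D_*\psi_0,
\]
where $\alpha_*$, $\beta_*$ are series in $E^{-1}$ of bounded degree in $a$.
Reducing the right side by $T^2\psi_0=(S_0T+\varepsilon-E)\psi_0$ takes
finitely many operations. So $cf=\alpha+\beta\lambda_0$ with Laurent series
$\alpha$, $\beta$ in $E^{-1}$ of bounded degree in $a$, as required.

\medskip\noindent{\bf Step 3: uniqueness.}
Let $G_1$, $G_2$ be non-zero solutions of \eqref{Ga} over $F(a)[E]$. By
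\eqref{formal},
\[
  G_1^{-1}G_2=M_0\diag\bigl(g(k),g(-k)\bigr)M_0^{-1},\qquad g\in F((k^{-1})).
\]
This matrix has bounded degree in $a$, because $\det G_1\in F[E]$. Its $(1,2)$
entry is
\[
  \frac{g(k)-g(-k)}{2k}\cdot\frac{2k}{\omega_0(k)-\omega_0(-k)} .
\]
In the second factor, the terms without derivatives of $V_0$ sum to
$(1+V_0/k^2)^{-1/2}$. The other terms in the coefficient of $k^{-2j}$ contain
fewer than $j$ factors $V_0,V_0',\ldots$. So this coefficient has degree
$j\deg V_0$, and $\deg V_0\ge1$. Hence $g$ must be even, and $G_2=gG_1$ with
$g\in F(E)$.

This completes the proof of Theorem \ref{main}. Step 3 also shows that, for
types other than O, the primitive intertwiner from $W_0$ to a given deformation
is unique up to a constant.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Determination of the Seeds}

We prove Theorem \ref{list}. The spaces $\cN$ in (ii) and (iii) are
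$\cH_0$-invariant, and they satisfy $\cA_0\cN\subset\cN^+$. For L and J this
holds because $\cA_0$ maps $\cP_{\I}$, $\cP_{\II}$ into their shifts. For K it
follows from Theorem \ref{new} and the $i\pi$-periodicity of $W_0$. For O it is
the stated congruence. Each $\cN$ can be built up one dimension at a time
through spaces of the same kind, whose Wronskians have logarithmic derivatives
rational in $a$. So each gives a deformation.

Conversely, let $G$ be a primitive intertwiner from $W_0$ to a deformation $W$.
The factorisation in Lemma \ref{chain} gives \eqref{crum} with
$\dim\cN=\deg\Delta$. Let $E_1$ be a root of $\Delta$ of multiplicity $e$, and
put $\mathcal{R}\eqdef\C[E]/(E-E_1)^e$. By the Smith normal form, the kernel of
$G$ over $F(a)\otimes\mathcal{R}$ is free of rank one. As in Lemma \ref{chain},
it is generated by a vector $(1,y)^T$, and $y$ satisfies \eqref{seed} with $E$
in place of $E_1$. The $e$ Taylor coefficients at $E_1$ of
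$\phi\eqdef\exp\int y\,dx$ form a Jordan chain of $\cH_0$ in $\cN$. These
chains together span $\cN$. We denote reduction modulo $E-E_1$ by a bar.

For O, $\phi$ is a combination of $\cosh kx$ and $k^{-1}\sinh kx$. Normalised
at a generic point $x$, it has coefficients rational in $a$. The second
equation in \eqref{seed} is then the congruence in (iii).

For the other types we write that equation as
\begin{equation}
  yy^++W_0(y^+-y)=V_0+W_0'-E .
  \label{dric}
\end{equation}
For H and M the right side has degree one. The left side has degree
$2\deg\bar y$ if $\deg\bar y\geq1$, and is bounded otherwise. So there are no
seeds. For C, L, J and K the right side is $a^2/s^2+O(a)$, with $s=x$ or
$s=\sinh x$. Hence $\bar y=\pm a/s+O(1)$. The linearisation of \eqref{dric}
has leading term $\pm2a/s$, so the sign determines the whole expansion of $y$
at $a=\infty$ by rational operations. It follows that $y$ is rational in $a$
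and in $x$ (for C and L), or in $a$ and in $e^x$ (for J and K).

Fix a value of $a$ which is transcendental over all the constants involved.
Since $y$ is single valued, $\phi$ is an eigenvector of the local monodromy at
each zero of $s$. The two exponents there do not differ by an integer. So
$\phi$ is a Frobenius solution up to a unit of $\mathcal{R}$, and
\[
  \phi=x^\gamma\xi\quad(\text{C},\ \text{L}),\qquad
  \phi=(\sinh\tfrac x2)^{\gamma}(\cosh\tfrac x2)^{\gamma'}\xi\quad
  (\text{J},\ \text{K}),
\]
with $\xi$ entire in $x$. Here $\gamma\in\{a+b,1-a-b\}$ and
$\gamma'\in\{a-b,1-a+b\}$, where $b=0$ except for J.

\medskip\noindent{\bf Coulomb.}
If $E_1=-k^2\neq0$, then $\bar y=k-q/(kx)+\cdots$ at infinity, for a suitable
sign of $k$. The residue theorem gives $\gamma+q/k\in\Z$, which is false. If
$E_1=0$, the equation $\bar y'+\bar y^2=V_0$ has a rational solution only for
$q=0$, since otherwise $V_0$ has a simple zero at infinity. Then
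$\bar\phi=x^\gamma$, and the step replaces $a$ by $a\pm1$.

\medskip\noindent{\bf Radial oscillator.}
At infinity, either $\bar y=x+(a-1-\frac12E_1)/x+\cdots$ or
$\bar y=-x+(\frac12E_1-a)/x+\cdots$. The residue theorem forces $\gamma=a$ in
the first case and $\gamma=1-a$ in the second. As $y-\bar y$ is rational and
nilpotent, $\phi/\bar\phi$ grows at most polynomially. So $e^{\mp x^2/2}\xi$ is
an entire function of polynomial growth, that is, a polynomial. It is even,
like the Frobenius series. The Jordan chain therefore lies in $\cP_{\I}$ or in
$\cP_{\II}$.

\medskip\noindent{\bf DPT and Eckart.}
The function $\bar y$ has finite limits as $\text{Re}\,x\to\pm\infty$. Their
squares are the limits of $V_0-E_1$, which are independent of $a$. The residue
theorem in the variable $e^x$ shows that $\gamma+\gamma'$ differs by an integer
from the difference of the two limits. Since $a$ is transcendental,
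$(\gamma,\gamma')$ is $(a+b,1-a+b)$ or $(1-a-b,a-b)$.

For J, the function $\xi$ is even about both $0$ and $i\pi$, so it is an entire
function of $\cosh x$. It grows at most polynomially in $\cosh x$, so it is a
polynomial. Again the Jordan chain lies in $\cP_{\I}$ or in $\cP_{\II}$.

For K, consider the translation $x\to x+i\pi$ on the solutions in the half
plane $\text{Re}\,x>0$. Its trace is $2\cos\pi\mu$, where $\mu^2=-2q-E$. The
solutions $\phi(x)$ and $\phi(x+i\pi)$ have different exponents at the origin,
so they form a basis over $\mathcal{R}$. Since $\phi(x+2\pi i)$ is a multiple
of $\phi(x)$, the translation is anti-diagonal in this basis. Hence
$\cos\pi\mu=0$ in $\mathcal{R}$. The zeros of $\cos\pi\mu$ as a function of $E$
are simple, so $e=1$ and $\mu\in\frac12+\Z_{\ge0}$. In the same way the half
plane $\text{Re}\,x<0$ gives $\nu\in\frac12+\Z_{\geq0}$, where $\nu^2=2q-E_1$.
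Thus $4q=\nu^2-\mu^2$ is an even integer. For $q>0$ put $m=\nu-\mu$ and
$n=\nu+\mu$. Then $mn=4q$, $n-m$ is odd and positive, and $E_1=E_{m,n}$.
According to its exponent at the origin, $\phi$ is proportional to
$\chi_{m,n}(x)$ or to $\chi_{m,n}(x+i\pi)$.

\medskip
Since the eigenspaces in $\cP_{\I}$ and $\cP_{\II}$ are one dimensional, we
have shown that $\cN$ has the form in (ii) with
$\Delta_{\I}\Delta_{\II}=\Delta$, for each transcendental value of $a$. One of
the finitely many such factorisations occurs for infinitely many $a$. By
rationality, \eqref{crum} then holds for it identically in $a$.

Finally, for K the pairs $(m,n)$ correspond to the $d$ odd divisors of $2q$. At
each energy $E_{m,n}$ a primitive intertwiner uses one of the two seeds or
neither. Each of these $3^d$ choices has a square-free $\Delta$, so it is
primitive. By Step 3 they give distinct superpotentials. This proves Theorem
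\ref{list}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}

We have found all solutions of the shape invariance condition \eqref{si} which
are rational in the parameter. They are the Infeld-Hull systems, the
multi-soliton systems, the multi-indexed Laguerre and Jacobi systems with their
confluent forms, and the deformed Eckart systems generated by the
$\chi_{m,n}$.

In particular, the classification determines how many sets of $X_\ell$
Laguerre polynomials the scheme of \cite{os16,os19} can produce. With
$a=g+\ell$, that scheme is the following ansatz.

\begin{corollary}
The shape invariant superpotentials of the form
$x-a/x+\partial_x\log(\xi/\xi^+)$, with $\xi\in\C(a)[x^2]$, are in one-to-one
correspondence with partitions. For a partition of $\ell$, $\xi$ can be taken
to be a multi-indexed Laguerre Wronskian of degree $\ell$ in $x^2$.
\end{corollary}

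\begin{proof}
Here $P=x-a/x$, so $W$ is a deformation of L with no change \eqref{change}. The
virtual state energies are all distinct. By Theorem \ref{list} and Step 3,
$\cN$ is spanned by a unique set of virtual states, say $N_{\I}$ of degrees
$d_i^{\I}$ and $N_{\II}$ of degrees $d_i^{\II}$. Formula \eqref{crum} gives
$P=x-(a+N_{\I}-N_{\II})/x$, so $N_{\I}=N_{\II}$. Conversely, in this case the
Wronskian is a polynomial in $x^2$ of degree
$\ell=\sum_i(d_i^{\I}+d_i^{\II}+1)$ \cite{os25}. The two sets of degrees are
the Frobenius coordinates of a partition of $\ell$.
\end{proof}

The labelling of multi-indexed systems by partitions is known \cite{equiv}.
The point of the Corollary is that there are no other solutions. The sets L1
and L2 of \cite{os19} belong to the partitions with one row and with one
column. They coincide for $\ell=1$, they exhaust the solutions for $\ell=2$,
and a third solution appears at $\ell=3$. Each virtual state of L is a limit of
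a virtual state of J, by the limit from Jacobi to Laguerre polynomials used in
\cite{os19}. So every deformation of the radial oscillator is a limit of
deformed DPT potentials.

Some restriction on the dependence on $a$ is necessary for a list of this kind.
For L, J and K, the Frobenius solution at $x=0$ with exponent $a$ (or $a+b$) is
mapped by $\cA_0$ to a multiple of its shift at {\em every\/} energy. Any
finite set of energies therefore gives a shape invariant family which is
meromorphic in $a$; see \cite{osl} for examples with continuous $\ell$. We have
not classified such transcendental families. Our classification is also over
$\C$: apart from Theorem \ref{new}, we have not determined the real parameter
ranges in which the potentials are non-singular.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{infhul}
L.\,Infeld and T.\,E.\,Hull, Rev. Mod. Phys. {\bf 23} (1951) 21.

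\bibitem{genden}
L.\,E.\,Gendenshtein, JETP Lett. {\bf 38} (1983) 356.

\bibitem{gomez}
D.\,G\'omez-Ullate, N.\,Kamran and R.\,Milson,
J. Math. Anal. Appl. {\bf 359} (2009) 352.

\bibitem{quesne}
C.\,Quesne, J. Phys. {\bf A41} (2008) 392001.

\bibitem{os16}
S.\,Odake and R.\,Sasaki, Phys. Lett. {\bf B679} (2009) 414,
{\tt arXiv:0906.0142}.

\bibitem{os19}
S.\,Odake and R.\,Sasaki,
``Another set of infinitely many exceptional ($X_\ell$) Laguerre polynomials,''
Phys. Lett. {\bf B684} (2010) 173.

\bibitem{os25}
S.\,Odake and R.\,Sasaki, Phys. Lett. {\bf B702} (2011) 164,
{\tt arXiv:1105.0508}.

\bibitem{gomez3}
D.\,G\'omez-Ullate, N.\,Kamran and R.\,Milson,
J. Math. Anal. Appl. {\bf 387} (2012) 410.

\bibitem{quesne5}
C.\,Quesne, SIGMA {\bf 8} (2012) 080, {\tt arXiv:1208.6165}.

\bibitem{os28}
S.\,Odake and R.\,Sasaki, J. Phys. {\bf A46} (2013) 235205,
{\tt arXiv:1301.3980}.

\bibitem{bougie}
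J.\,Bougie, A.\,Gangopadhyaya and J.\,V.\,Mallow,
Phys. Rev. Lett. {\bf 105} (2010) 210402, {\tt arXiv:1008.2035}.

\bibitem{gfgm}
M.\,\'A.\,Garc\'ia-Ferrero, D.\,G\'omez-Ullate and R.\,Milson,
J. Math. Anal. Appl. {\bf 472} (2019) 584.

\bibitem{gfgm2}
M.\,\'A.\,Garc\'ia-Ferrero, D.\,G\'omez-Ullate and R.\,Milson,
{\tt arXiv:2409.02656}.

\bibitem{zhou}
Y.\,Zhou, {\tt arXiv:2612.01968}, Theorem 2.1.

\bibitem{ramos}
A.\,Ramos, {\tt arXiv:1205.0712}.

\bibitem{crum}
M.\,M.\,Crum, Quart. J. Math. Oxford Ser. (2) {\bf 6} (1955) 121.

\bibitem{kimura}
T.\,Kimura, Funkcial. Ekvac. {\bf 12} (1969) 269;
R.\,Vid\=unas, Kyushu J. Math. {\bf 65} (2011) 141.

\bibitem{dg}
J.\,J.\,Duistermaat and F.\,A.\,Gr\"unbaum,
Commun. Math. Phys. {\bf 103} (1986) 177.

\bibitem{vs}
A.\,B.\,Shabat, Inverse Problems {\bf 8} (1992) 303;
A.\,P.\,Veselov and A.\,B.\,Shabat, Funct. Anal. Appl. {\bf 27} (1993) 81.

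\bibitem{ek}
J.\,L.\,Burchnall and T.\,W.\,Chaundy,
Proc. London Math. Soc. (2) {\bf 21} (1923) 420;
F.\,Ehlers and H.\,Kn\"orrer, Comment. Math. Helv. {\bf 57} (1982) 1.

\bibitem{cs}
S.\,Chen and M.\,F.\,Singer, Adv. Appl. Math. {\bf 49} (2012) 111.

\bibitem{equiv}
S.\,Odake, J. Math. Phys. {\bf 55} (2014) 013502;
K.\,Takemura, J. Math. Phys. {\bf 55} (2014) 113501.

\bibitem{osl}
S.\,Odake and R.\,Sasaki, J. Phys. {\bf A44} (2011) 195203.

\end{thebibliography}
\end{document}
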